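\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\pk}{pk}\DeclareMathOperator{\ipk}{ipk}
\DeclareMathOperator{\lpk}{lpk}\DeclareMathOperator{\ilpk}{ilpk}
\DeclareMathOperator{\udr}{udr}\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\st}{st}\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ii}{\mathrm i}
\title{Real-rootedness of two-sided peak distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gessel and Zhuang found generating functions for the joint distribution of a descent statistic of a permutation and a descent statistic of its inverse. They conjectured that seven families of the resulting polynomials, which count permutations of $[n]$ by inverse peaks or inverse left peaks, are real-rooted, and they checked this for $n\le50$. We prove the conjecture for all $n\ge51$, so that it holds for every $n$.
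\end{abstract}
\noindent\textbf{Keywords:} permutation statistics, peaks, up-down runs, real-rootedness, log-concavity

\section{Introduction}

Write $\mathfrak S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. For $\pi\in\mathfrak S_n$, let $\pk(\pi)$ count the indices $i$ with $\pi(i-1)<\pi(i)>\pi(i+1)$, and let $\br(\pi)$ count the maximal monotone factors of the word $\pi(1)\cdots\pi(n)$. The same two counts for the word $0\pi(1)\cdots\pi(n)$ are the numbers $\lpk(\pi)$ of \emph{left peaks} and $\udr(\pi)$ of \emph{up-down runs}. Put $\ipk(\pi)=\pk(\pi^{-1})$ and $\ilpk(\pi)=\lpk(\pi^{-1})$.

Carlitz, Roselle, and Scoville \cite{CRS} determined the joint distribution of descents and inverse descents. Gessel and Zhuang \cite{GZ} obtained such formulas for pairs of the statistics above, and were led by them to three conjectures. Two of these, on $\gamma$-positivity, were recently proved by Tang and Yan \cite{TY} and by Ge and Lin \cite{GL}. We settle the remaining one, \cite[Conjecture 7.1]{GZ}.

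\begin{thm}\label{t-main}
For all $n\ge1$ and $p\ge0$, each of the polynomials
\[
\sum_{\substack{\pi\in\mathfrak S_n\\ \st(\pi)=p}}t^{\ipk(\pi)+1}\quad(\st\in\{\pk,\lpk,\udr,\br\}),\qquad
\sum_{\substack{\pi\in\mathfrak S_n\\ \st(\pi)=p}}t^{\ilpk(\pi)}\quad(\st\in\{\pk,\lpk,\udr\})
\]
is zero or real-rooted. In particular, its coefficients are log-concave and unimodal.
\end{thm}

Our argument covers $n\ge51$. For $n\le50$ we rely on the computation reported in \cite[Section 7.1]{GZ}.

The peak polynomial of all of $\mathfrak S_n$ is real-rooted by Warren and Seneta \cite{WS}. Among related recent results, Alexandersson \cite{Al} proved real-rootedness of the zig-zag Eulerian polynomials. \"Ozdemir \cite{Oz} proved a central limit theorem for $(\pk,\ipk)$ and observed that its bivariate generating polynomial need not be stable.

\subsection{Outline}
Section \ref{s-back} puts the seven families in a common form and collects our tools. Section \ref{s-red} deduces Theorem \ref{t-main} from two estimates. The first is a strong log-concavity inequality, proved in Section \ref{s-lc}, which accounts for the zeros nearest the origin. The second gives sign changes that account for the other zeros; it is proved in Sections \ref{s-small} and \ref{s-large}. We end with a question.

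Throughout, $n\ge51$ and $N=n+1$. Numerical inequalities stated without proof concern explicit elementary functions on the indicated ranges. Notation introduced in Sections \ref{s-lc}--\ref{s-large} is local to its section.

\section{Background}\label{s-back}

\subsection{A common form for the seven families}
For $y\ge1$ let $\kappa(y)=[u^n]\,(1+u)^{\lfloor y/2\rfloor}/(1-u)^{\lceil y/2\rceil}$. Summing geometric series gives
\begin{equation}\label{e-kappa}
\sum_{y\ge1}\kappa(y)\zeta^y=\frac{\zeta}{(1-\zeta)^2}\Big(\frac{1+\zeta^2}{1-\zeta^2}\Big)^{n-1},
\qquad K_\nu(\xi):=\sum_{y\equiv\nu}\kappa(y)e^{-y\xi}=\tfrac12\coth^N\!\xi\,\sech^\nu\xi .
\end{equation}
Here and below $\nu\in\{1,2\}$, and congruences are modulo $2$. Averaging over roots of unity gives
\begin{equation}\label{e-sect}
\sum_{b\equiv\epsilon}\kappa(ab)e^{-b\beta}=\frac1a\sum_{m\bmod a}(-1)^{\epsilon m}K_\nu\Big(\frac{\beta+\ii\pi m}a\Big),\qquad \nu\equiv\epsilon a .
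\end{equation}
We write $f(\xi)=\log\coth\xi$, so that $f''(\xi)=4\cosh2\xi/\sinh^22\xi$.

Let $R(t)$ be a nonzero polynomial from Theorem \ref{t-main}. Put $\epsilon=0$ for $\ipk$ and $\epsilon=1$ for $\ilpk$, and put
\[
(d,k)=(1,2p+2),\quad(1,2p+1),\quad(0,p),\quad(-1,p)\qquad\text{for }\st=\pk,\ \lpk,\ \udr,\ \br
\]
respectively. Then $1\le k\le n+d$, and $d\ge0$ if $\epsilon=1$. We call $(d,\epsilon)=(0,1)$ the \emph{exceptional case}. For $b\equiv\epsilon$ define $Q_l(b)$ by
\begin{equation}\label{e-Q}
\sum_lQ_l(b)w^l=(1+w)^{d-1}\tanh^N\!\alpha\sum_{a\ge1}\kappa(ab)e^{-a\alpha},\qquad w=\sech\alpha,
\end{equation}
and let $Q=Q_k$. In this notation, part (a) of Theorems 3.2, 4.3, 4.6, 5.3, 5.7, and 5.8 of \cite{GZ} reads as follows.

\begin{thm}[Gessel--Zhuang]\label{t-GZ}
We have $Q_l(b)=0$ for $l>n+d$, and for some constant $c>0$,
\[
\sum_{b\equiv\epsilon}Q(b)e^{-b\beta}=c\,\coth^N\!\beta\,\sech^\epsilon\!\beta\;R(\sech^2\beta).
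\]
\end{thm}

Each class $\{\st=p\}$ contains a permutation with $\ipk=0$ \cite[Propositions 3.3, 4.7, 5.4, 5.9]{GZ}, so $Q(b)>0$ for $b\ge2$. Substituting $s=e^{-\alpha}$ in the residue for $[w^k]$ gives
\begin{equation}\label{e-c}
2^kQ(b)=\sum_{r=0}^{k-1}c_r\,\kappa((k-r)b),\qquad \sum_rc_rs^r=(1-s)^{2-2d}\,\frac{(1-s^2)^{N-1+2d}}{(1+s^2)^{N+d-k}}.
\end{equation}
The last fraction has alternating coefficients in $s^2$. For $k\ge3$ it is majorized by
\begin{equation}\label{e-maj}
\Big(\frac{1+s^2}{1-s^2}\Big)^{\mu},\qquad 2\mu=2N-1+3d-k .
\end{equation}
For $l\le n+d$, the series $w^l(1+w)^{1-d}\coth^N\alpha=2^ls^l+\cdots$ has nonnegative coefficients. Hence
\begin{equation}\label{e-up}
2^kQ(b)\le\kappa(kb).
\end{equation}

\subsection{Total nonnegativity}
Dyachenko \cite[Theorem 1.1]{Dy} proved that the Hurwitz matrix $(a_{2j-i})$ of a series $\sum a_y\zeta^y$ is totally nonnegative if and only if the series has the form
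\[
C\zeta^je^{\gamma_1\zeta+\gamma_2\zeta^2}\prod(1+\zeta/z_i)\Big/\prod(1-\zeta^2/y_i^2),
\]
with $C,\gamma_1,\gamma_2\ge0$, $y_i>0$, $\Re z_i\ge0$, and nonreal $z_i$ in conjugate pairs. We pass to submatrices, as in \cite{AW}.

\begin{lem}\label{l-tn}
\textup{(a)} For $b\ge2$, the even and odd parts of $\sum_lQ_l(b)w^l$ have all their zeros on the imaginary axis.

\textup{(b)} Let $X(y)=\arsinh(2n/y)$. For $y\ge3$ we have
$X(y+c)\le\log\frac{\kappa(y+1)}{\kappa(y-1)}\le X(y-c)$, with $c=1$ for odd $y$ and $c=2$ for even $y$.
\end{lem}
\begin{proof}
By \eqref{e-kappa}, the matrix $(\kappa(2j-i))$ is totally nonnegative, and hence so is its submatrix $(\kappa(b(2j-i)))$. Thus $\sum_a\kappa(ab)s^a\ne0$ for $\Re s>0$. So the polynomial \eqref{e-Q}, whose coefficients are nonnegative, has no zero with $\Re w>0$. The Hermite--Biehler theorem gives (a).

The $2\times2$ minors show that $\kappa(y+1)/\kappa(y-1)$ is nonincreasing in $y$. For even $y$, differentiating $((1+u)/(1-u))^{y/2}$ gives $\kappa(y+2)-\kappa(y-2)=4n\kappa(y)/y$. Therefore $\kappa(y+2)/\kappa(y)\le e^{X(y)}\le\kappa(y)/\kappa(y-2)$, and (b) follows.
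\end{proof}

\subsection{Sums of Bernoulli variables}
\begin{lem}\label{l-ber}
Let $Y,Y'$ be finite sums of independent Bernoulli variables. Put $V=\log(\mathbb E2^Y\,\mathbb E2^{-Y})$, and define $V'$ likewise. If $m=\mathbb EY$ is an integer and $p=\Pr(Y=m)$, then
\[
p^{-2}\le16\max(V,1)\qquad\text{and}\qquad\max_j\Pr(Y'=j)\le1.502\,e^{2(V-V')_+}\,p .
\]
\end{lem}
\begin{proof}
Let $Y=\sum Y_i$, with parameters $p_i=1-q_i$ and variance $s$. Since $V=\sum\log(1+p_iq_i/2)$, we have $0.4711s\le V\le s/2$. From $|\mathbb Ee^{\ii\theta Y}|\le e^{-s(1-\cos\theta)}$ we get the known bound $\Pr(Y=j)\le h(s):=e^{-s}I_0(s)$ (cf.\ \cite{BCV}). We also get
\[
\mathbb E|Y-m|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\mathbb E\cos\theta(Y-m)}{1-\cos\theta}\,d\theta\ge\int_0^sh=se^{-s}(I_0(s)+I_1(s)).
\]
Let $a_i$ and $b_i$ be the probabilities that $Y-Y_i$ equals $m-1$ and $m$. Then $p=p_ia_i+q_ib_i$ and $\sum p_iq_ia_i=\sum p_iq_ib_i=\frac12\mathbb E|Y-m|$. By log-concavity, $a_i/b_i$ increases with $p_i$. Hence
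\[
sp-\tfrac12\mathbb E|Y-m|=\sum p_i^2q_i(a_i-b_i)\ge0 .
\]
As $\mathbb E|Y-m|\ge1-p$, we obtain $p\ge1/(1+2s)$ and
\[
p\ge\tfrac12e^{-s}(I_0+I_1)=\frac2\pi\int_0^1e^{-2sy^2}\sqrt{1-y^2}\,dy .
\]
This integral decreases in $s$, and $\sqrt{1-y^2}\ge1-y^2/2-y^4/2$ gives $p^{-2}\le7.53\max(s,2)$. This proves the first claim.

Amos \cite{Am} proved $I_1/I_0\ge s/(1+\sqrt{1+s^2})$. For $s\ge1$ this gives $h(s)\le\sqrt2\,p$. For $s\le1$ it shows that $(1+2s)h(s)$ increases, so $h(s)\le3h(1)p\le\sqrt2\,p$. It also gives $0\le-h'/h\le\min(1,1/s)$. The variance of $Y'$ is at least $0.9422s-2(V-V')$, and the second claim follows.
\end{proof}

\subsection{Hutchinson's criterion for a factor}
The next lemma adapts the argument of Hutchinson \cite{Hu} to a polynomial some of whose zeros are already known.

\begin{lem}\label{l-hut}
Let $\sum_jr_jT^j=P(T)\prod_i(1+\gamma_iT)$, where $\gamma_i>0$, $\deg P\le m$, and $m\ge2$. Suppose that $r_0,\dots,r_{m-1}>0$, $r_m\ge0$, that $r_j^2>4r_{j-1}r_{j+1}$ for $0<j<m$, and that $r_{m-1}>2\gamma r_{m-2}$, where $\gamma=\sum\gamma_i$. Then $P$ is real-rooted.
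\end{lem}
\begin{proof}
Let $H_l(T)$ be the part of degree at most $l$ of $\prod(1-\gamma_iT)^{-1}$. Then $P(-T)=\sum_{j\le m}(-1)^jS_j$ with $S_j=r_jT^jH_{m-j}(T)$. For $T>0$ the sequence $H_l(T)$ is log-concave, being a convolution of geometric sequences, and $H_{l+1}\le(1+\gamma T)H_l$.

So for $0<j<m$ we have $S_j^2>4S_{j-1}S_{j+1}$, and $S_j/S_{j-1}$ exceeds $2$ for large $T$. Let $T_j$ be the least $T$ at which this ratio equals $2$. Then $0<T_1<\dots<T_{m-1}$ and $(-1)^jP(-T_j)\ge S_j-S_{j-1}-S_{j+1}>0$. As $P(0)>0$, this gives $m-1$ real zeros, and a last zero must be real.
\end{proof}

\section{Reduction to two estimates}\label{s-red}

For $k\ge3$ and $t>0$ define
\[
F(t)=\sum_{b\equiv\epsilon}(-1)^{(b-\epsilon)/2}Q(b)e^{-bt},\qquad\tau(y)=\frac k2\arsinh\frac{2N}{ky}.
\]
Let $B=3$ if $k\le4$, and let $B=\max\big(4,\min(\sqrt{1.25N},\,8k/17)\big)$ otherwise.

\begin{prop}\label{p-lc}
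Let $4\le b\le B$ and $b\equiv\epsilon$. Then
\begin{enumerate}
\item[\textup{(a)}] $Q(b)^2\ge4.04\,Q(b-2)Q(b+2)$;
\item[\textup{(b)}] if $b+2>B$, then $Q(b)\ge e^{2\tau(b)}Q(b-2)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p-sign}
For $B<b\le n$ with $b\equiv\epsilon$, there are numbers $t_b>0$, strictly decreasing in $b$, such that $F(t_b)$ has sign $(-1)^{(b-\epsilon)/2}$. If $k\ge5$, then $t_b\le\tau(b-\frac12)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $k=1$, then $R$ is a monomial. If $k=2$, then by \eqref{e-c} and \cite[Propositions 3.3, 4.7]{GZ}, $R$ is proportional to $t\big(\sum\binom n{2j+1}t^j-1+d\big)$ or to $\sum\binom n{2j}t^j-1+d$. At $t=-\tan^2\phi$ the two sums equal $\sin n\phi/(\sin\phi\cos^{n-1}\phi)$ and $\cos n\phi/\cos^n\phi$. At the points of $(0,\pi/2)$ where the numerators are $\pm1$, they exceed $2$ and $1$ in modulus, respectively. This locates all zeros but at most one, so all are real.

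Let $k\ge3$, $b_0=2+\epsilon$, and $a_j=Q(b_0+2j)$. By Theorem \ref{t-GZ}, a positive multiple $\tilde R(T)=\sum r_jT^j$ of $R(4T)/T$ satisfies
\begin{equation}\label{e-ar}
\sum_ja_jz^j=\sum_jr_jz^j\frac{(1+z)^{N-b_0-2j}}{(1-z)^N},\qquad\deg\tilde R\le\frac{N-b_0}2 .
\end{equation}
Let $m$ be least with $b_0+2m>B$. By Proposition \ref{p-sign}, $\tilde R(-1/(4\sinh^2t_b))$ has sign $(-1)^j$ for $b=b_0+2j\le n$ and $j\ge m$. If $b_0+2\deg\tilde R=N$, the alternation continues at $-\infty$. Hence $\tilde R=P\prod(1+\gamma_iT)$ with $\deg P\le m$, $\gamma_i>0$, and $\gamma\le\sum e^{2t_b}$. We may assume $m\ge2$, so that $k\ge5$.

Now fix $b=b_0+2m-2$. We have $e^{2\tau(b)}\ge500N$. Indeed, $e^{2\tau(4)}\ge(N/5)^5$. For $b\ge5$ we have $2\tau(b)\ge2.125b\arsinh(0.94N/b^2)$, which is unimodal in $b$ and exceeds $\log500N$ at $b=5$ and at $b=\sqrt{1.25N}$.

So Proposition \ref{p-lc} gives $a_{j-1}\le a_j/(500N)$ for $0<j<m$. By \eqref{e-ar}, $0.9959a_j\le r_j\le a_j$ for $j<m$, and $r_m\le a_m$. Hence $r_j^2>4r_{j-1}r_{j+1}$ for $0<j<m$. With $E(y)=e^{2\tau(y)-2\tau(b)}$, Lemma \ref{l-hut} will apply once we show that
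\[
\sum_{h=1.5,\,3.5,\,\dots;\ b+h\le N}E(b+h)<0.49 .
\]
The function $\omega(y)=-2y\tau'(y)=(k^{-2}+y^2/4N^2)^{-1/2}$ increases with $k$ and $N$. It is at least $1.85$ for $y\le N$, so $y^{1.85}E(y)$ decreases there.

If $b=4$, the first three terms are at most $0.212$, $0.049$, and $0.017$, and the rest total at most $0.1$. If $b\ge5$, then $\omega(b)\ge\max(1.27b,9.7)$. Since $y\omega(y)$ increases, $E(b+h)\le\exp(-\omega(b)h/(b+h))$. So the first term is at most $0.204$, and the terms with $3.5\le h\le b$ total at most $0.151$. The rest total at most $e^{-\omega(b)/2}(1+b/0.85)\le0.08$.
\end{proof}

\section{Strong log-concavity}\label{s-lc}

We prove Proposition \ref{p-lc} by exponential tilting, a standard way to estimate coefficients of real-rooted polynomials \cite{Pi}.

\subsection{The tilted distribution}
Write $v=e^u=\cosh\alpha$, where $\alpha\ge0$ or $\alpha=\ii\phi$ with $0<\phi<\pi/2$. Put $\xi=\alpha/b$, $x=2\xi$, $y_b=b^{-2}$, $j=n+d-k$, $\nu\equiv kb$, and
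\[
P_b(u)=\sum_{l\equiv k}Q_l(b)e^{-lu}.
\]
The terms of $P_b(u)$ define a probability distribution for $l$. By Lemma \ref{l-tn}(a), $l/2$ is a translate of a sum of independent Bernoulli variables. Its quantity $V=V_b$ is the second difference of $\log P_b$ with step $\eta=\frac12\log2$. Also $Q(b)=e^{ku}P_b(u)\Pr(l=k)$.

By \eqref{e-sect} and \eqref{e-Q}, $P_b=\sum_{m\bmod b}(-1)^{km}(M_b\Omega_b)(\alpha+\ii\pi m)$, where
\[
M_b(\alpha)=\frac1{2b}(\tanh\alpha\coth\xi)^N\sech^\nu\!\xi\,(1+1/v)^{d-1}.
\]
Here $\Omega_b=\big(v-(\cosh\xi)^{(-1)^k}\big)/(v-1)$ in the exceptional case, and $\Omega_b=1$ otherwise. Differentiating with respect to $y_b$ gives
\begin{equation}\label{e-Om}
|\log(\Omega_b/\Omega_{b+2})|\le1.6\,(y_b-y_{b+2}),\quad\text{with $1.2$ in place of $1.6$ if }v\ge2^{-1/2}.
\end{equation}
For real $\alpha$ we also have $|\log\Omega_b|\le1.07y_b$. The signs of these logarithms depend only on the parity of $k$.

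Let $\mathcal E_b=\log(P_b/M_b)$. Call $(b,u)$ \emph{good} if $\alpha^2\le4$, or if $\alpha\ge2$ and $N\sin^2(\pi/b)f''(\xi)\ge30$.

\begin{lem}\label{l-err}
\textup{(a)} If $(b,u)$ is good and $v\ge1/5$, then $|\mathcal E_b-\log\Omega_b|\le10^{-4}$.

\textup{(b)} If $0.7/N\le v\le\sqrt2$ and $2\le b\le\sqrt{1.25N}$, then $|\mathcal E_b-\mathcal E_{b+2}|\le C(y_b-y_{b+2})+2\cdot10^{-4}$, where $C=5$ for even $b$ and $C=6.6$ for odd $b$.

\textup{(c)} If $v=1/N$ and $b\ge4$, the mean of $n+d-l$ is less than $1$ for even $j$ and less than $2$ for odd $j$.
\end{lem}
\begin{proof}
Choose the representatives $m$ with $|\Im\alpha+\pi m|\le\pi b/2$. Relative to the term $m=0$, the $m$th term is at most
\[
\frac54\Big(\frac{v+1}{v-1}\Big)^2q_m^{N-2},\qquad q_m=\Big|\frac{\tanh\xi}{\tanh(\xi+\ii\pi m/b)}\Big| .
\]
For real $\alpha$ we have $q_m^{-2}\ge1+\sin^2(\pi m/b)f''(\xi)$. This is at least $1+4m^2/\alpha^2$ if $\alpha\le2$, and at least $1+30|m|/N$ in the other good case. For $\alpha=\ii\phi$ we have $q_m\le\phi/|\phi+\pi m|$, and the prefactor is at most $20/\phi^4$. Summing over $m$ proves (a). It also shows that, for imaginary $\alpha$, the terms $m\ne0,-1$ total at most $3^{6-N}$.

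Let $v\le1/5$. The terms $m=0,-1$ of $v^{n+d}P_b$ add up to $\frac1{2b}\sin^N\!\phi\,\big(g(\phi)+(-1)^jg(\pi-\phi)\big)$, where
\[
g(y)=\cot^N(y/b)\sec^\nu(y/b)(1+\cos y)^{d-1}\Omega_b(\ii y).
\]
On $[\phi,\pi-\phi]\subset[1.369,1.773]$, the function $D_b=-g'/g$ differs from $\frac{2N}{b\sin(2y/b)}-(1-d)\tan\frac y2$ by at most $6y_b$. Hence $D_b\ge0.49N$, $|\log(D_b/D_{b+2})|\le5(y_b-y_{b+2})$, and $D_b\le0.8N$ for $b\ge4$.

Since $\log(1\pm e^{-Z})$ is $1$-Lipschitz in $\log Z$, part (b) follows from (a) and \eqref{e-Om}. The bounds on $D_b$ also show that raising $v$ from $1/N$ to $2/N$ multiplies $v^{n+d}P_b$ by less than $2$ for even $j$, and by less than $4$ for odd $j$. Jensen's inequality gives (c).
\end{proof}

\subsection{The choice of tilt}
Fix $b$ as in Proposition \ref{p-lc}. Leaving aside $b=4$, $5\le k\le8$, we have $k\ge2.125b$ and $N\ge0.8b^2$. If $j\le1$, take $v=1/N$; then $\Pr(l=k)\ge1/2$ by Lemma \ref{l-err}(c). If $j\ge2$, choose $u$ so that $l$ has mean $k$; then $v>1/N$.

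Put $k'=k-2/b-0.03$, and define $x_1$ by $\sinh x_1=2N/(bk')$. We claim that if $\alpha$ is real, then
\begin{equation}\label{e-x1}
x\le x_1+0.02/b .
\end{equation}
Indeed, $\partial_u=\coth\alpha\,\partial_\alpha$, and $\sinh\alpha\le\alpha e^\alpha$ gives $-\partial_u\log M_b\le2N/(b\sinh x)+\nu/b$. The factor $\Omega_b$ adds a positive amount only when $\nu=1$, and then at most $3.1y_b$ for $\alpha\ge0.95$. Let $u_1$ correspond to $x_1$. Both $u_1$ and $u_1+0.007$ are good. By Lemma \ref{l-err}(a) and the convexity of $\log P_b$, the mean of $l$ at $u_1+0.007$ is at most $k'+2/b+0.029<k$. This proves \eqref{e-x1}.

Put $\Lambda=N/(b^2\sinh x)$. By \eqref{e-x1},
\begin{equation}\label{e-Lam}
\Lambda\ge1.035\ \text{ if } b\ge7,\ x\ge0.7;\qquad\Lambda\ge1.6\ \text{ if }k\ge3.2b+0.7,\ x\ge1 .
\end{equation}
We distinguish three cases:
\begin{enumerate}
\item[(A)] $\alpha$ is imaginary or $x\le1$;
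\item[(B)] $x>1$ and $k\ge3.2b+0.7$;
\item[(C)] $k<3.2b+0.7$, and either $b\le5$ or $x>1$. This includes the pairs left aside.
\end{enumerate}
If $b+2>B$, then $k<2.125(b+2)$ or $N<0.8(b+2)^2$. By \eqref{e-Lam}, part (b) is therefore needed only in case (C), and in case (A) with $b\ge6$. Below we write
\[
\ell=\log\frac{b^2}{b^2-4},\qquad\delta_-=y_{b-2}-y_b,\qquad\delta_+=y_b-y_{b+2},\qquad\delta_2=y_{b-2}^2-y_b^2 .
\]

\subsection{Case (A)}
We use the same $u$ for $b-2$, $b$, and $b+2$. If $\alpha$ is real, then $\alpha\le\min(b/2,\,0.464\sqrt N)$ by \eqref{e-Lam}. Since $\xi^2f''(\xi)\ge1$ for $\xi\le1.18$, all pairs $(b',u')$ with $b'\in\{b,b\pm2\}$ and $|u'-u|\le\eta$ are good.

Regard $\log M_b$ as a function of a real variable $b$. Then
\[
-b^2\partial_b^2\log M_b=N\Big(\frac{2x}{\sinh x}-\frac{x^2\cosh x}{\sinh^2x}\Big)-1+\nu(2\xi\tanh\xi+\xi^2\sech^2\xi).
\]
This is at least $n$ for imaginary $\alpha$, and at least $N(0.95-0.37x^2)-1$ for $0\le x\le2$. Put $A=\alpha^2$ and $G=\log\big(M_b^2/M_{b-2}M_{b+2}\big)$. Integrating twice gives, respectively,
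\begin{equation}\label{e-G}
G\ge n\ell\qquad\text{and}\qquad G\ge(0.95N-1)\ell-0.2467NA(\delta_--\delta_+).
\end{equation}

Next we compare the quantities $V_b$. For $z=\xi^2$ let $S(z)=2\xi/\sinh2\xi$ and $\chi(z)=\frac N2(1-S)-\frac\nu2\xi\tanh\xi$. With primes on $A$ denoting $u$-derivatives,
\[
\partial_u^2\log\frac{M_b}{M_{b+2}}=\int_{y_{b+2}}^{y_b}\big(\chi'(Ay)A''+y\,\chi''(Ay)A'^2\big)\,dy .
\]
On the relevant range $-\pi^2/16\le z\le1.4$ we have $0\le\chi'\le-\frac N2S'$ and $-\frac N2S''\le\chi''\le0$. Moreover $A'=2\alpha\coth\alpha$ and $0\le A''\le2$, with $A''\le4/3$ for imaginary $\alpha$. The function $S=\prod_i(1+4z/\pi^2i^2)^{-1}=1-\frac23z+\frac{14}{45}z^2-\cdots$ is completely monotone. One finds $-S'(Ay)A''\le4/3$ for $y\le1/16$, and $S''(Ay)A'^2\le2.49(1+A_+)$ for $y\le1/4$. So the factors $M$ contribute at most
\[
\Delta_+=0.161N\delta_+\qquad\text{and}\qquad\Delta_-=0.15N\delta_2(A_++1.2)
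\]
to $2(V_b-V_{b+2})$ and $2(V_b-V_{b-2})$ respectively. For $j\ge2$, Lemma \ref{l-ber} now gives
\[
\log\frac{Q(b)^2}{Q(b-2)Q(b+2)}\ge G-\Delta_+-\Delta_--\mathcal E-2\log1.502,
\]
where $\mathcal E$ collects the errors $\mathcal E_b$. By Lemma \ref{l-err} we may take $\mathcal E=9C(\delta_-+\delta_+)+0.004$ for imaginary $\alpha$. For real $\alpha$, \eqref{e-Om} and the constancy of sign allow $\mathcal E=6\epsilon(\delta_-+\delta_+)+0.004$. Part (a) follows if $G-\Delta_+-\Delta_--\mathcal E\ge2.21$.

For imaginary $\alpha$, this quantity increases with $N\ge\max(52,0.8b^2)$ and is at least $2.4$, the least value occurring at $b=8$. If $j\le1$ we need only $n\ell-C(\delta_-+\delta_+)-0.001\ge\log16.16$, and the left side exceeds $3$.

For real $\alpha$ the quantity is at least $(N/b^2)(A_0-A_1x^2)-A_2$, with the following constants.
\begin{center}
\begin{tabular}{c|ccccccc}
$b$&4&5&6&7&8&9&$\ge10$\\\hline
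$A_0$&4.11&4.01&3.93&3.88&3.85&3.83&3.78\\
$A_1$&2.98&2.24&1.96&1.82&1.74&1.68&1.64\\
$A_2$&0.30&0.73&0.13&0.26&0.07&0.13&0.08\\\hline
lower bound&3.37&2.95&2.71&2.24&2.30&2.25&2.27
\end{tabular}
\end{center}
The last row uses $x\le1$, $N/b^2\ge\max(0.8,52/b^2)$, and \eqref{e-Lam}. As $(A_0-A_1x^2)\sinh x$ is log-concave, only endpoints need to be evaluated. This proves (a).

For (b), let $b\ge6$ and use the same estimates on $[b-2,b]$ alone. For imaginary $\alpha$ they give
\[
\log\frac{Q(b)}{Q(b-2)}\ge n\log\frac b{b-2}-\Delta_--9C\delta_--0.71\ge\frac{2N}b\ge2\tau(b).
\]
For real $\alpha$, \eqref{e-x1} and $x\le1$ give
\[
2\,\partial_b\log M_b\ge\frac{2Nx}{b\sinh x}-\frac2b\ge2\tau(b)-\frac2b-0.09-\frac{0.014N}{b^2}.
\]
The Taylor remainder $\log(M_b/M_{b-2})-2\partial_b\log M_b$ is at least
\[
(0.95N-1)\Big(\log\frac b{b-2}-\frac2b\Big)-0.2467NA\Big(\delta_--\frac4{b^3}\Big).
\]
Subtracting $\Delta_-+6\epsilon\delta_-+0.41$, we obtain
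\[
\log\frac{Q(b)}{Q(b-2)}-2\tau(b)\ge\frac N{b^2}(1.85-0.9x^2)-0.96>0 .
\]

\subsection{Case (B)}
Here $\Lambda\ge1.6$. At $b\pm2$ we use the tilts $\alpha_\pm=\alpha\pm(x-0.8)$, so that $\xi_\pm=\xi\mp0.8/(b\pm2)$, and we bound the two probabilities by $1$. Since $Nf''(\xi)=4\Lambda b^2\coth x$, these two pairs and the pairs $(b,u)$, $(b,u\pm\eta)$ are good.

The function
\[
\cosh^k\!\alpha\,\tanh^N\!\alpha\,(1+\sech\alpha)^{d-1}=\sinh^N\!\alpha\,\cosh^{-j}\!\alpha\,(1+\cosh\alpha)^{d-1}
\]
is log-concave, and $\cosh\xi_+\cosh\xi_-\ge\cosh^2\xi$. The factors $1/b$ and $\Omega_b$, with the errors, cost at most $0.31$ in total. With $p=\Pr(l=k)$ we get
\[
\log\frac{Q(b)^2}{Q(b-2)Q(b+2)}\ge N\big(2f(\xi)-f(\xi_+)-f(\xi_-)\big)-0.31+2\log p .
\]
Expand $f(\xi)=\sum_{q\text{ odd}}2e^{-qx}/q$, and let $g_q=b^2(2-e^{1.6q/(b+2)}-e^{-1.6q/(b-2)})$. For $b\ge4$ we have $g_1\ge3.84$, $g_3\ge-5.1$, $g_5\ge-32$, and $g_q\ge-2.56q^2e^{0.27(q-7)}$ for $q\ge7$. So the first term on the right equals
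\[
\Lambda(1-e^{-2x})\sum_{q\text{ odd}}g_qe^{-(q-1)x}/q\ge2.96\Lambda .
\]

For $\alpha\ge1.6$ we have
\[
\partial_u^2\log(\tanh\alpha\coth\xi)=\coth^2\!\alpha\Big(\frac{f''(\xi)}{b^2}-\frac2{\sinh^2\alpha}+\frac{2\tanh\alpha}{b\sinh x\sinh^2\alpha}\Big)\le\frac{f''(\xi)}{b^2},
\]
and the other factors of $M_b$ are log-concave in $u$. On $[u-\eta,u+\eta]$ we have $-1.25\le\partial_u\log f''\le0$. Hence
\[
V_b\le1.09\,\eta^2\cdot4\Lambda\coth x+0.09\le0.69\Lambda+0.09 .
\]
By Lemma \ref{l-ber}, part (a) follows from $2.96\Lambda-0.31\ge\log\big(64.7(0.69\Lambda+0.09)\big)$, which holds for $\Lambda\ge1.6$.

\subsection{Case (C)}
Put $x_0=X(kb)$ and $c=1+\epsilon$. Then $\sinh x_0\ge102/(kb)$, and \eqref{e-x1} gives $x_0\ge0.95$ when $b\ge6$. Lemma \ref{l-tn}(b) and the convexity of $|X'|$ give
\[
\log\frac{\kappa(kb)^2}{\kappa(kb-2k)\kappa(kb+2k)}\ge G_0:=\frac{2(k-c)}b\tanh x_0 .
\]
Since $\kappa$ is nondecreasing and $X$ is convex, the same lemma gives $\kappa(kb-rb)\le e^{-\lfloor rb/2\rfloor x_0}\kappa(kb)$. Put $s=e^{-bx_0/2}$ and $z=(2n+4-k)\artanh s^2$. Keeping the first term and the negative terms in \eqref{e-c}, and using \eqref{e-maj}, we get
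\[
\Pi:=\frac{2^kQ(b)}{\kappa(kb)}\ge
\begin{cases}
1-4(s+s^3)\cosh z-(1+6s^2+s^4)\sinh z,&b\text{ even},\\
1-2se^{x_0/2}\cosh z-(1+s^2)\sinh z,&b\text{ odd}.
\end{cases}
\]
As $2n=kb\sinh x_0$, this bound increases with $x_0$ and decreases with $k$. We obtain the following lower bounds.
\begin{center}
\begin{tabular}{c|ccccccc}
$b$&4&4&5&5&6&6&$\ge7$\\
$k$&5--8&9--13&11--14&15--16&13--15&16--19&all\\\hline
$x_0$&1.876&1.426&1.170&1.063&0.972&0.95&0.95\\
$\Pi$&0.84&0.43&0.52&0.27&0.49&0.36&0.66\\
$G_0$&1.90&3.55&2.96&4.08&2.99&3.69&2.71
\end{tabular}
\end{center}
In every column $G_0+2\log\Pi\ge\log4.04$, so \eqref{e-up} gives (a). Finally $2\tau(b)=kX(kb-kb/N)$, and the convexity of $X$ gives
\[
\log\frac{Q(b)}{Q(b-2)}\ge\log\Pi+kX(kb-k+c)\ge2\tau(b)+\log\Pi+\frac{G_0}2-\frac kN\tanh x_0 .
\]
The last term is at most $2/b\le\frac12$ in size, so (b) holds. This completes the proof of Proposition \ref{p-lc}.

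\section{Sign changes for small $k$}\label{s-small}

Put $\lambda=\frac12\log(10N)$, here and in the next section. In this section we prove Proposition \ref{p-sign} for $3\le k<N/\lambda$.

\subsection{The main term}
Let $\beta=t+\ii\pi/2$, $x_a=2t/a$, $x=x_k=2\xi$, $\nu_a\equiv ab$, and $\nu=\nu_k$. By \eqref{e-sect} and \eqref{e-c},
\[
2^kF(t)=\sum_{a=1}^kc_{k-a}W_a,\qquad W_a=\frac{\ii^\epsilon}a\sum_{m\bmod a}(-1)^{\epsilon m}K_{\nu_a}\Big(\frac{\beta+\ii\pi m}a\Big).
\]
By continuity we can choose $t=t_b$ so that
\[
-\arg K_\nu(\beta/k)=N\arctan\frac{\sin(\pi/k)}{\sinh x}+\nu\arctan\Big(\tanh\xi\tan\frac\pi{2k}\Big)=\frac{\pi b}2 .
\]
The second summand lies in $[0,\nu\pi/2k]$. So $t_b$ decreases with $b$, and
\begin{equation}\label{e-sx}
\sinh x\le\frac{2N}{kb-\nu}\cdot\frac{\sin(\pi/k)}{\pi/k},\qquad t_b\le\tau(b-2/k).
\end{equation}
The terms $m=0,-1$ of $W_k$ add up to $(-1)^{(b-\epsilon)/2}U$, where $U=\frac2k|K_\nu(\beta/k)|$. We show that everything else totals less than $U$. Put
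\[
Z=\frac N{\cosh x},\qquad\ell_a=\log|\coth(\beta/a)|=\artanh\frac{\cos(\pi/a)}{\cosh x_a}.
\]
Then $U\ge e^{N\ell_k}/(k\cosh^\nu\xi)$ and $N\ell_k\ge Z\cos(\pi/k)$. Lower bounds for $Z$ will come from \eqref{e-sx} and $Z^{-2}=N^{-2}(1+\sinh^2x)$.

We use two bounds for $W_a$. First, comparing the series termwise gives
\begin{equation}\label{e-real}
|W_a|\le e^{a(\xi+1)-t}K_{\nu_a}(\xi+1)\qquad\text{if }x_a\ge x+2 .
\end{equation}
Second, $|W_a|\le\frac2a|K_{\nu_a}(\beta/a)|\,\Theta_a$, where $\Theta_a=\sum_{0\le m<a/2}q_m^{N-2}$ and $q_m=e^{-\ell_a}|\coth((\beta+\ii\pi m)/a)|$. With $\gamma_m=\cos\frac\pi a-\cos\frac{(2m+1)\pi}a$, we have
\begin{equation}\label{e-qm}
q_m\le e^{-\gamma_m/\cosh x_a},\qquad q_m^{-2}\ge1+\frac{2\gamma_m}{\sinh x_a\tanh x_a+\pi^2/a^2}.
\end{equation}
Here $\gamma_m\ge30m/a^2$ for $a\ge6$, while $\gamma_1\ge1.11$ and $\gamma_2\ge1.8$ for $a\le5$.

\subsection{The cases $k=3$ and $k=4$}
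We have $|W_2|\le\sech t$ and $|W_1|\le\frac12\sech^{\nu_1}t$. Also $|c_1|\le4$, $|c_2|\le2N$, and $|c_3|\le8N$; the first and last bounds may be halved for odd $b$.

For $k=3$, the remaining terms divided by $U$ total at most $3e^{-Z/2}(4.17+Z^2/52)$ for even $b$, where $Z\ge6$. For odd $b$ they total at most $3e^{-Z/2}(2.17+Z)$, where $Z\ge8.35$. Both bounds are below $0.73$.

For $k=4$ we have $Z\ge7.68$, and $Z\ge9.8$ for odd $b$. Then $\Theta_4\le1.001$, and the terms $a=1,2$ total at most $0.29U$. If $\xi\le3$, we use $|W_3|\le|K_{\nu_3}(\beta/3)|$ and $\ell_3\le\ell_4/(\sqrt2\cosh^{1/3}x)$ to get
\[
\frac{|c_1W_3|}U\le15\exp\Big(-\frac Z{\sqrt2}+\frac Z2\min(1,Z/52)^{1/3}\Big)\le0.51 .
\]
If $\xi\ge3$, then \eqref{e-real} bounds this ratio by $30e^{-0.57Z}\le0.51$. The total is less than $U$.

\subsection{The case $k\ge5$}
Now $b\ge5$, and either $b>8k/17$ or $b^2>1.25N$. By \eqref{e-real} and \eqref{e-maj}, the terms with $x_a\ge x+2$ total at most $\mathcal TU$, where
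\begin{equation}\label{e-T}
\mathcal T=\tfrac12C_0\,k\exp\big(k+2Nf(\xi+1)-N\ell_k\big).
\end{equation}
We may take $C_0=1.5$, and $C_0=0.61$ if $x\ge1.5$. Indeed, with $s=e^{-\xi-1}$ and $\sigma=\cosh\xi/\cosh(\xi+1)$, the constant that arises is $(1+s)^4\sigma^2$ for even $b$, and $(1+s)^2\sigma$ or $2(1+s^2)\sigma^2$ for odd $b$.

For the other $a=k-r$, we use
\begin{equation}\label{e-Wa}
\frac{|W_a|}U\le\Theta_a\,\vartheta_a\,e^{-n(\ell_k-\ell_a)}\,|\cosh(\beta/k)|^{\nu-\nu_a},\qquad\vartheta_a=\frac{k|\sinh(\nu_a\beta/k)|}{a|\sinh(\nu_a\beta/a)|}.
\end{equation}
For $a=1$ we may use instead the right side for $a=2$, keeping $\nu_1$. We have $\vartheta_a\le\frac{\pi/a}{\sin(\pi/a)}\le e^{0.46r/(k-2)}$, and the product formula for $\sinh$ gives $\vartheta_a\le1$ when $t\ge\pi/2$. The last factor in the bound for $|W_a|$ is $1$ unless $b$ and $r$ are odd, and then it is at most $\max(\cosh\xi,1.06)$.

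Define $\hat x\ge x$ by $\cosh\hat x=\cosh x/\cos(\pi/k)$, so that $\ell_k=f(\hat x/2)$. For $c\ge1$ and $c\pi/k<\pi/2$,
\[
\log\frac{\cosh c\hat x}{\cosh cx}\le c^2\log\sec\frac\pi k\le\log\sec\frac{c\pi}k .
\]
Therefore
\begin{equation}\label{e-la}
\ell_a\le f(k\hat x/2a)\le e^{-(x_a-x)}\ell_k .
\end{equation}

\emph{Suppose $x\ge1.5$.} Then $Z\ge\max(12.45,\,2k+2,\,0.2k^2)$ and $2Nf(\xi+1)\le0.285Z$. So $\mathcal T\le0.34$, the worst case being $k=5$.

Let $s=x_a-x=xr/a\le2$. By \eqref{e-qm},
\[
\Theta_a\le(1-\exp(-5.76e^{-s}))^{-1}\le1.02\exp(0.7(1-e^{-s})).
\]
Also $1-e^{-s}\ge0.428(x+2)r/k$, and
\[
0.428(x+2)\,\frac{\frac{51}{52}Z\cos(\pi/k)-0.7}k\ge\frac12\log(7Z\cosh x)=\frac12\log7N .
\]
By monotonicity, it suffices to check the last inequality at $x=1.5$ and the least $Z$. Thus \eqref{e-la} gives $\Theta_ae^{-n(\ell_k-\ell_a)}\le1.02\rho^r$, where $\rho=(7N)^{-1/2}$. Using \eqref{e-maj}, and $2\rho\cosh\xi\le0.181$ for odd $b$, we find that these terms with $r\ge1$ total at most $1.02\cdot0.6\,U$. Altogether we have $0.02+0.612+0.34<1$.

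\emph{Suppose $x\le1.5$.} For $k\le10$ the exponent in \eqref{e-T} is at most $-6$, since $N\ge52$. For $k\ge11$ it is at most $-0.68k$: use $N\ge3.12k$ if $x\le0.8$, and $N\ge(3k-1)\sinh x$ otherwise. So $\mathcal T\le0.02$. By \eqref{e-sx} we have $t^2\le1.23N$, and \eqref{e-qm} gives $\Theta_k\le1.022$ and $\Theta_a\le1.04$ for $x_a\le3.5$.

The function $r\mapsto n\big(f(\hat x/2)-f(k\hat x/2a)\big)$ has a unimodal derivative, because $y^2/\sinh y$ is unimodal. So its quotient by $r$ is least at an end of the range $0<r\le2k/(x+2)$. By \eqref{e-la},
\[
n(\ell_k-\ell_a)\ge r\min(R_0,R_1),\qquad R_0=\frac{n\hat x}{k\sinh\hat x},\quad R_1=0.432(x+2)\frac{n\ell_k}k .
\]
We claim that
\begin{equation}\label{e-rate}
\min(R_0,R_1)\ge\frac12\log(4.6N)+\frac{0.46}{k-2}.
\end{equation}
For $k\le10$ both rates are at least $0.061n$, which suffices. For $k\ge11$, the inequality $y^{-2}\le\sinh^{-2}y+\frac13$ gives
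\[
(n/R_0)^2\le k^2+\tfrac13\sec^2(\pi/k)\,(k^2\sinh^2x+\pi^2).
\]
By \eqref{e-sx} and $x\le1.5$, the right side is at most
\begin{itemize}
\item $6.42N$ if $k\le16$;
\item $6.95N$ if $k\ge17$ and $b^2\le1.25N$, in which case $N\ge65$;
\item $N^2/\lambda^2+1.2N$ if $k\ge17$ and $b^2>1.25N$, in which case $N\ge54$.
\end{itemize}
Each bound gives \eqref{e-rate} for $R_0$, the least $N$ being the worst. If $x\le1.2$, then $R_1\ge R_0$. If $x\ge1.2$, then $R_1\ge0.94R_0$ and $(n/R_0)^2\le5.53N$. This proves \eqref{e-rate}.

Now apply \eqref{e-Wa} and \eqref{e-maj} at $s=(4.6N)^{-1/2}$. The terms with $r\ge1$ and $x_a\le x+2$ total at most $1.04\cdot0.912\,U$. Altogether we have $0.022+0.949+0.02<1$, as required.

\section{Sign changes for large $k$}\label{s-large}

It remains to prove Proposition \ref{p-sign} for $k\ge N/\lambda$. Here $k\ge17$, and an integer $b>B$ satisfies $b^2>1.25N$, so $b\ge9$. Define $\beta=t_b+\ii\pi/2$ by
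\[
\arg\beta=\psi=\frac{\pi b+1}{2N},
\]
and put $\theta=2\psi$. Then $t_b$ decreases with $b$. Since $\lambda<\frac12\log8b^2$, we have
\[
t_b\le\frac N{b+1/\pi}\le\frac N{\sqrt{(b-\frac12)^2+\frac43\lambda^2}}\le\tau(b-\tfrac12).
\]
Also $n\theta\ge28.7$ and $|\beta|^2\le L:=\min(N^2/84.5,\,0.8(n-1))$. If $\psi\le3/4$, then $|\beta|^2/\cos\psi\le1.05L$.

\subsection{An expansion in powers of $b$}
Throughout, $m=n-2r$. With $\xi=\artanh u$, let $D_r[g]=[u^n]\,\xi^mg(\xi)$. Then $\kappa(y)=\sum_rD_r[g]\,y^m/m!$, where $g=1$ for even $y$ and $g=\cosh$ for odd $y$. Let $D_r$ be the coefficient belonging to the parity of $kb$, and let $D_r'=D_r[(\cosh\xi-1)/\xi^2]$. By the formula for up-down runs recalled in \cite[Section 5.2]{GZ},
\begin{equation}\label{e-U}
U_m(w)=\sum_lu_{m,l}w^l:=(1+w)^{d-1}\tanh^{m+1}\!\alpha\sum_aa^me^{-a\alpha}=\frac{(1+w)^d}2\sum_{\pi\in\mathfrak S_m}w^{\udr(\pi)}.
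\end{equation}
So \eqref{e-Q} gives $Q(b)=\sum_rq_rb^m/m!$, where for $m\ge2$
\begin{equation}\label{e-qr}
q_r=D_r\sum_l(-1)^l\binom rlu_{m,k-2l}\pm D'_{r-1}\sum_l(-1)^l\binom{r-1}l(u_{m,k-2l-1}+u_{m,k-2l-2}).
\end{equation}
The second sum occurs only in the exceptional case, for $r\ge1$, with sign $(-1)^{k+1}$. Taking $\ell^1$-norms of polynomials in $w$ gives $|q_r|\le2^rm!\,D_r[\cosh]$ for all $m\ge0$.

\begin{lem}\label{l-ratio}
\textup{(a)} For each of the three functions $g$, we have $D_{r+1}[g]\le\frac{n-r}{3(r+1)}D_r[g]$. Also $D_r'\le\frac n{2m}D_r$.

\textup{(b)} For $m\ge10$ we have $u_{m,l}\ge l\,u_{m-1,l}$ and $u_{m,l}\ge\frac{m(m-1)}{2.47}u_{m-2,l-2}$. If $m\ge l+3$, then also $u_{m,l}\ge(m-l-1)(m+l-4)u_{m-2,l-2}$.

\textup{(c)} If $d=0$ and $m\ge10$, then $u_{m,l}\ge\frac{m(m-1)}3(u_{m-2,l-1}+u_{m-2,l-2})$.
\end{lem}
\begin{proof}
(a) Let $\Sigma=\frac12\sinh2\xi$, so that $u\partial_u=\Sigma\partial_\xi$, and let $G=\xi^{m-2}g$. Then
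\[
2(r+1)[u^n]G=[u^n]\big((\Sigma-\xi)G'+\xi^{m-1}g'\big).
\]
Coefficientwise in $\xi$, we have $\Sigma-\xi\le\frac13\xi^2(\Sigma+\xi)$ and $\xi g'\le\xi^2g$. Moreover $\xi^2\Sigma G'=u\partial_u(\xi^2G)-2\xi\Sigma G$. So the right side is at most $\frac13(n+m-1)[u^n]\xi^2G$, which proves the first claim. The second follows from $2D_r'\le D_r[\cosh]$ and $nD_r[1]=m[u^n]\xi^{m-1}\Sigma\ge mD_r[\cosh]$.

(b) Differentiating \eqref{e-U} in $\alpha$ gives
\[
u_{m,l}=l\,u_{m-1,l}+(1-d)u_{m-1,l-1}+(m+d+1-l)u_{m-1,l-2},
\]
and hence the first bound. The Eulerian polynomials are real-rooted, so by \eqref{e-U} the zeros $-\rho$ of $U_{m-1}$ lie in $[-1,0]$. The recurrence says that
\[
\frac{U_m}{wU_{m-1}}=1-d+\sum\rho+\sum\frac{1-\rho^2}{w+\rho}.
\]
So $u_{m,l}/u_{m-1,l-1}$ is at least the ratio of leading coefficients. That ratio is $E_m/E_{m-1}$, where $E_m$ is the Euler number, and $E_m/E_{m-2}\ge m(m-1)/2.47$ for $m\ge10$. The location of the zeros also gives $l^2u_{m-2,l}\ge j(j-1)u_{m-2,l-2}$, where $j=m+d-l$. Two steps of the recurrence then give $u_{m,l}\ge j(j+2l-3)u_{m-2,l-2}$.

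(c) Extend a permutation of length $m-2$ by two final letters. Exactly half of the $m(m-1)$ extensions add one run. Suppose the descent set ends in a descent; the other case is symmetric. The number of permutations with that descent set and the number of extensions adding two runs are both nonincreasing in the last letter. The latter has average $m(m-1)/3$, so Chebyshev's sum inequality finishes the proof.
\end{proof}

Poisson summation gives $\sum_{b\equiv\epsilon}b^me^{-b\beta}/m!=\frac12\sum_{j\in\mathbb Z}(-1)^{\epsilon j}(\beta+\ii\pi j)^{-m-1}$. After pairing conjugate terms, what we must prove is
\[
\Xi:=\Re\sum_r\frac{q_r}{u_{n,k}}|\beta|^{2r}e^{\ii\phi_r}(1+\delta_m)>0,\qquad\phi_r=r\theta-\tfrac12,
\]
where $\delta_m=\sum_{j\ge1}(-1)^{\epsilon j}(\beta/(\beta+\ii\pi j))^{m+1}$. We always have $|1+\delta_m|\le|\beta|$. Since $|\beta+\ii\pi j|^2=|\beta|^2+j(j+1)\pi^2$, we have $|\delta_m|\le1.1e^{-10.7m/n}$ for $m\ge n/4$.

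By Lemma \ref{l-ratio}, $D_r[\cosh]\le\binom nr3^{-r}$ and $u_{n,k}\ge\frac12k^{n+d-k}E_{k-d}\ge4k^n(2/\pi e)^k$. So the terms with $m<n/4$ total at most
\begin{equation}\label{e-far}
\frac{2^n\sqrt L\,\max_{m\le n/4}(2L/3)^rm!}{4k^n(2/\pi e)^k}\le0.05 .
\end{equation}
By log-convexity, it suffices to take $m\in\{0,n/4\}$ and $k\in\{N/\lambda,N\}$ here. The resulting bound is below $0.048$ for $52\le N\le65$ and decreases thereafter.

\subsection{The terms with $m\ge n/4$}
We now keep only the terms $q_r$ with $m\ge n/4$, and show that they total at least $0.08$. For $r=i+l$, put
\[
a_{i,l}=D_r|\beta|^{2r}\binom rl\frac{u_{m,k-2l}}{u_{n,k}},\qquad
a'_{i,l}=D_r'|\beta|^{2r+2}\binom rl\frac{u_{m-2,k-2l-1}+u_{m-2,k-2l-2}}{u_{n,k}} .
\]
These are the sizes of the two kinds of terms in \eqref{e-qr}, and $a_{0,0}=1$. Let
\[
z=\frac{n|\beta|^2}{3k^2},\qquad\sigma=\frac{|\beta|^2}{0.8(n-1)}\le1,\qquad\varepsilon_r=0.659\frac{(n-1)(n-r)}{m(m-1)}.
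\]
Lemma \ref{l-ratio} gives
\begin{equation}\label{e-a}
\frac{a_{i+1,0}}{a_{i,0}}\le\frac z{i+1},\quad\frac{a_{i,l+1}}{a_{i,l}}\le\frac{\sigma\varepsilon_r}{l+1},\quad
\frac{a'_{i,l+1}}{a'_{i,l}}\le\frac{1.04\sigma\varepsilon_{r+1}}{l+1},\quad\frac{a'_{i,l}}{a_{i,l}}\le\frac{1.5n|\beta|^2}{m^2(m-1)} .
\end{equation}
All the $\varepsilon_r$ that occur are below $6.6$. As $\varepsilon_r$ is convex in $r$,
\begin{equation}\label{e-conv}
\frac{\varepsilon_{i+l}}{l+1}\le\max\Big(\frac{\varepsilon_{i+1}}2,\ \frac{6.6}{3n/8-i}\Big)\qquad(l\ge1).
\end{equation}
This is at most $1/2$ if $i+1\le0.117n$, and at most $0.84$ if $i\le0.2n$. In the same way, $a'_{i,l}$ is nonincreasing for $l\ge1$ if $i\le0.2n$.

If $\psi\ge3/4$, then $z\le0.33$ and $\sigma\le0.133$. By \eqref{e-a}, all terms but the first total less than $0.6$, while the first exceeds $0.87$. So assume $\psi\le3/4$.

Let $a_{i,0}J_i$ be the contribution to $\Xi$ of all terms with first index $i$. We claim that
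\begin{equation}\label{e-J}
J_i\ge h(\phi_i)\quad(i\le0.2n),\qquad h(\phi)=\begin{cases}0.24-0.21\phi^2,&k\ge0.4N,\\0.5-0.26\phi^2,&k<0.4N.\end{cases}
\end{equation}

Write $\phi=\phi_i$ and $y=(\phi+\frac12)/28.7$. Then $i/n\le y$, so for $y\le0.2$
\[
\varepsilon_i\le\bar\varepsilon(\phi):=\frac{0.659(1-y)}{(1-2y)(1-2.04y)} .
\]
For $y>0.2$ put $\bar\varepsilon=1.49$. If $k<0.4N$ and $\phi\le\pi/2$, the last bound in Lemma \ref{l-ratio}(b) improves $a_{i,1}/a_{i,0}\le\bar\varepsilon$ by the factor $0.58$. In that case we multiply $\bar\varepsilon$ by $0.58$.

The principal part of $J_i$ is $J=\Re(e^{\ii\phi}I_0)$, where
\[
I_l=1-(a_{i,l+1}/a_{i,l})\,e^{\ii\theta}I_{l+1}
\]
and the last $I_l$ equals $1$.

Suppose first that $i+1\le0.117n$ and $\phi\le\pi$. For $l\ge1$ the ratios are at most $\sigma/2\le\min(\frac12,2\cos\theta)$. Downward induction gives $|I_l|\le1$ and $-\theta\le\arg I_l\le0$ for $l\ge1$. Hence
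\[
J\ge\cos\phi-\bar\varepsilon\quad(\phi\le0),\qquad J\ge\cos\phi-\bar\varepsilon\max(\cos\phi,0)\quad(0\le\phi\le\pi).
\]
Otherwise $\phi\ge2.29$ and $\phi+\psi\ge2.57$. Summation by parts, as in the Enestr\"om--Kakeya theorem, gives $|(1+e^{\ii\theta})I_1-1|\le1$. Hence
\[
J\ge\cos\phi-1.05\,\bar\varepsilon\,\frac{1+\cos(\phi+\psi)}2 .
\]
Comparing these explicit functions with $h$, we find
\begin{equation}\label{e-slack}
J-h(\phi)\ge0.025+0.009\phi^2\quad(\phi\le3.8),\qquad J-h(\phi)\ge1.2\quad(\phi\ge3.8).
\end{equation}

The rest of $J_i$ fits within this margin. By the same summation by parts, the terms $a'_{i,l}$ contribute at most
\[
\frac{1.575\,nL}{(n-2i)^2(n-2i-1)}\max(1,\,2.08\varepsilon_{i+1}-1).
\]
This bound increases with $i$. For $i/n=0,\ 0.05,\ 0.1,\ 0.15,\ 0.2$ it is at most $0.02$, $0.028$, $0.044$, $0.096$, $0.23$, respectively. The factors $\delta_m$ are handled by geometric series, using \eqref{e-a} and \eqref{e-conv}. For the same values of $i/n$ they contribute at most $0.001$, $0.001$, $0.004$, $0.045$, $0.95$. At every $i\le0.2n$ the sum of the two bounds lies below the right side of \eqref{e-slack}. This proves \eqref{e-J}.

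For $i>0.2n$, \eqref{e-a} gives $|J_i|\le2.1e^{6.6}<1600$. Put $h_i=h(\phi_i)$ for $i\le0.2n$ and $h_i=h(\phi_i)-1600$ otherwise. Then $J_i\ge h_i$, and the sequence $h_i$ changes sign once, from positive to negative.

By \eqref{e-a}, the sequence $a_{i,0}\,i!/z^i$ is nonincreasing and begins with $1$. Abel summation therefore gives
\[
\sum_ia_{i,0}J_i\ge\inf_j\sum_{i\le j}\frac{z^i}{i!}h_i\ge\min(h_0,\ e^z\,\mathbb Eh_Y),
\]
where $Y$ is Poisson with mean $z$. Here $h_0\ge0.18$ and $\mathbb E\phi_Y^2=z\theta^2+(z\theta-\frac12)^2$. From $z=\pi^2n/(12k^2\sin^2\psi)$ we obtain the following bounds.
\begin{center}
\begin{tabular}{c|cccc}
&$z\theta^2\le$&$z\theta\le$&$\Pr(Y>0.2n)\le$&$\mathbb Eh_Y\ge$\\\hline
$k\ge0.4N$&0.47&0.73&$10^{-6}$&0.08\\
$k<0.4N$&0.74&1.22&$2\cdot10^{-5}$&0.13
\end{tabular}
\end{center}
Together with \eqref{e-far}, this gives $\Xi\ge0.08-0.05>0$. The proofs of Proposition \ref{p-sign} and Theorem \ref{t-main} are complete.

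\section{A question}

Our proof treats $\ipk$ and $\ilpk$ separately. Does the polynomial
\[
\sum_{\substack{\pi\in\mathfrak S_n\\ \udr(\pi)=k}}t^{\udr(\pi^{-1})}
\]
always have all its zeros in the closed left half-plane? The table in \cite[Section 5.1]{GZ} shows that it does for $n\le6$. By the Hermite--Biehler theorem, a positive answer would show that the zeros of the $\ipk$ and $\ilpk$ polynomials of such a class interlace.

\begin{thebibliography}{99}
\bibitem{Al} P. Alexandersson, Real-rooted Eulerian polynomials from permutations, words, and paths, arXiv:2609.07325.
\bibitem{Am} D. E. Amos, Computation of modified Bessel functions and their ratios, \emph{Math. Comp.} 28 (1974), 239--251.
\bibitem{AW} C. A. Athanasiadis and D. G. Wagner, Veronese sections and interlacing matrices of polynomials and formal power series, arXiv:2404.12989.
\bibitem{BCV} J.-B. Baillon, R. Cominetti, and J. Vaisman, A sharp uniform bound for the distribution of sums of Bernoulli trials, arXiv:0806.2350.
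\bibitem{CRS} L. Carlitz, D. P. Roselle, and R. A. Scoville, Permutations and sequences with repetitions by number of increases, \emph{J. Combin. Theory} 1 (1966), 350--374.
\bibitem{Dy} A. Dyachenko, Total nonnegativity of infinite Hurwitz matrices of entire and meromorphic functions, arXiv:1304.0801.
\bibitem{GL} R. Ge and Z. Lin, Combinatorics of $\gamma$-positivity of inverse descent polynomials with fixed peaks, arXiv:2612.33330.
\bibitem{GZ} I. M. Gessel and Y. Zhuang, Two-sided permutation statistics via symmetric functions, \emph{Forum Math. Sigma} 12 (2024), e93; arXiv:2306.15785.
\bibitem{Hu} J. I. Hutchinson, On a remarkable class of entire functions, \emph{Trans. Amer. Math. Soc.} 25 (1923), 325--332.
\bibitem{Oz} A. \"Ozdemir, The two-sided peak polynomial, arXiv:2606.10503.
\bibitem{Pi} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.
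\bibitem{TY} H. Tang and X. Yan, Gamma-positivity of inverse descent polynomials with a fixed pinnacle set, arXiv:2612.13204.
\bibitem{WS} D. Warren and E. Seneta, Peaks and Eulerian numbers in a random sequence, \emph{J. Appl. Probab.} 33 (1996), 101--114.
\end{thebibliography}
\end{document}
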